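\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathsf D}
\newcommand{\Cc}{\mathsf C}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Large deviations with vanishing jump intensities]
{Large deviations for semimartingales with vanishing jump intensities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Large deviations, Semimartingale, Vanishing rates, Cumulant,
Logarithmic integral, Density dependent Markov chain.}
\subjclass{60F10}

\begin{abstract}
We study semimartingales in $\R^d$ that solve It\^o equations with small
Gaussian and jump noise. The coefficients are Lipschitz and may degenerate in
any way. The jump intensity $\rho$ depends on the state, is H\"older
continuous and may vanish. We prove the large deviation principle, with the
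classical action functional, for almost every starting point, provided
$\exp\psi(\log^+1/\rho)$ is locally integrable for some $\psi(s)\ge\sqrt s$
with $\int^\infty\psi(s)s^{-2}ds=\infty$. This covers analytic intensities.
The condition is sharp: whenever the integral converges, the lower bound fails
on an open set of starting points for a planar chain with $C^\infty$ rates and
a single zero. For density dependent chains on a convex domain we treat every
interior starting point with positive rates, with no monotonicity assumption,
and for analytic rates we identify the only obstruction to the principle.
\end{abstract}
\maketitle

\noindent Main notations
$$
\begin{array}{ll}
\D,\ \Cc & \text{the Skorokhod space of paths $[0,T]\to\R^d$ and its continuous elements};\\
X^*_t,\ \|X\| & \sup_{s\le t}|X_s|\ \text{and}\ X^*_T;\\
\omega(X,\delta) & \sup_{|t-s|\le\delta}|X_t-X_s|;\\
B(x,\delta),\ |\Gamma| & \text{a ball in $\R^d$ and the Lebesgue measure of $\Gamma$};\\
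\iint & \text{the integral over $[0,T]\times E$ against $dt\,q(du)$, unless another measure is shown};\\
C,\ \kappa & \text{large and small positive constants that may change from line to line}.
\end{array}
$$

\section{\bf Setting, earlier results, method}

\noindent{\bf 1.} Fix $T>0$ and $d\ge1$. Let $E$ be a standard Borel space with
a $\sigma$-finite measure $q$, let $E_0\subset E$ have finite measure, and put
$q^n(dt,du)=n\,dt\,q(du)$. This paper is about the $\R^d$-valued
semimartingales given on $[0,T]$ by
\begin{multline}\label{sde}
X^n_t=x_n+\int_0^ta(s,X^n)ds+\frac1{\sqrt n}\int_0^tb(s,X^n)dW^n_s\\
+\frac1n\int_0^t\!\int_Ef(s,X^n,u)[p^n-q^n](ds,du).
\end{multline}
Here $x_n\to x$, $W^n$ is a multidimensional Wiener process, and $p^n$ is an
integer valued random measure with compensator
$\rho^n(t,X^n,u)\,q^n(dt,du)$. The functionals $a,b,f$ and $\rho^n\ge0$ are
predictable, and $\rho^n=1$ for $u\notin E_0$. Thus the jumps with marks in
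$E_0$ have a state dependent intensity. The others, of which there may be
infinitely many, are driven by Poisson noise. We call a functional
\emph{Markovian} if it depends on $X$ only through $X_{t-}$. Two conditions
are in force throughout.

\smallskip
{\bf I} (linear growth). There are a constant $l$ and a function $h>0$ on $E$,
with $h\ge1$ on $E_0$ and
\[
K(\theta)=\int_E(e^{\theta h}-1-\theta h)\,dq<\infty\quad\text{for all }\theta>0,
\]
such that $|a|+|b|\le l(1+X^*_{t-})$ and
$(1\vee\rho^n)|f|\le l\,h(u)(1+X^*_{t-})$.

\smallskip
{\bf II} (continuity). When $X$ is replaced by $Y$, each of $a$, $b$, $f/h$
changes by at most $l(X-Y)^*_{t-}$. There are a predictable functional $\rho$
and $\alpha\in(0,1]$ such that on every bounded subset of $\D$, uniformly in
$(t,u)$, $\rho$ is bounded and $\alpha$-H\"older in $X$ for the norm
$\|\cdot\|$, and $\rho^n\to\rho$ uniformly.

\smallskip
Let $P^\circ$ be a measure under which $p^n$ is a Poisson measure with
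intensity $q^n$, independent of $W^n$. Under $P^\circ$, equation \eqref{sde}
has a unique strong solution. The law $P$ of the solution with intensity
$\rho^n$ is given by Girsanov's theorem \cite[Ch.~III]{JS}: on events where
$\|X^n\|$ is bounded, $dP=Z^ndP^\circ$ with
\begin{equation}\label{dens}
Z^n=\exp\Big(\iint\log\rho^n(t,X^n,u)\,dp^n-\iint(\rho^n(t,X^n,u)-1)\,dq^n\Big).
\end{equation}
Condition {\bf I} gives the usual second moment bound and excludes explosion.

The expected rate function for $X^n$ is the action functional of Wentzell and
Freidlin \cite{FW,We}. Liptser and Pukhalskii \cite{LP} studied \eqref{sde} for
$d=1$, $\rho^n=1$ and continuous path dependent coefficients. They obtained
exponential tightness and the upper bound from growth and continuity alone; for
Markov processes see also \cite{DEW}. For the lower bound they needed two more
conditions, which express nondegeneracy of the noise. The question is what
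becomes of the lower bound without nondegeneracy.

For $\rho^n=1$ and Lipschitz coefficients it remains true \cite{dA,BDM}. The
difficult case is that of an intensity with zeros, which is the usual situation
in population models, epidemics and chemical kinetics. The known results concern
mainly chains with finitely many constant jumps, and they impose a structure on
the rates near the zeros. Shwartz and Weiss \cite{SW} require jumps with rates
bounded below that push the chain inward. The papers \cite{DRW,ADE} treat mean
field and mass action rates, and \cite{KP} treats epidemic models. Pardoux and
Samegni-Kepgnou \cite{PS}, Patterson and Renger \cite{PR} (with random initial
data), and Agazzi, Andreis, Patterson and Renger \cite{AAPR} assume that small
rates increase in suitable directions away from the zero set. The last of these
is the most general result that we know.

Some restriction is unavoidable. Let a chain on $\R$ jump from $y$ to $y+1/n$
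at rate $n(y^2\wedge1)$, and let $x_n=x<0$. A path that crosses the origin at
unit speed has finite action. Yet if $x$ is rational, then for infinitely many
$n$ the chain cannot pass the origin. So the lower bound can fail on a dense
set of starting points. For the same reason, methods that rest on uniqueness in
a limit problem \cite{Pu,FK} do not apply here, since their conclusions hold for
all $x_n\to x$.

We show that no structure is needed once a null set of starting points is
discarded. It suffices that $\rho$ is not too small on sets of too large
volume (Theorem \ref{main}), and we find the exact threshold (Theorem
\ref{sharp}). For chains with constant jumps we then remove the null set
(Theorem \ref{chain}). Theorem \ref{floor} covers path dependent coefficients
and arbitrary zero sets when $\rho^n$ is at least polynomially small.

The results are stated in Section 2. Sections 3 and 4 deal with exponential
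tightness and the upper bound. Sections 5 and 6 prepare the lower bound, which
is proved in Section 7. Section 8 is devoted to chains, and Section 9 to the
counterexample.

\medskip
\noindent{\bf 2.} We say that $X^n$ obeys the large deviation principle with
rate function $I$ if the sets $\{I\le N\}$ are compact in $\D$ and, for Borel
sets $A\subset\D$,
\[
-\inf_{\operatorname{int}A}I\le\varliminf_nn^{-1}\log P(X^n\in A)
\le\varlimsup_nn^{-1}\log P(X^n\in A)\le-\inf_{\overline A}I .
\]
We use the scheme of \cite[Theorems 1.3 and 3.1]{LP}. Its proof is written there
for $d=1$ but does not depend on the dimension; see also \cite[Ch.~3]{Pu}.

\begin{theorem}[\cite{LP}]\label{scheme}
Suppose that

$\alpha)$ for every $\eta>0$,
\[
\lim_{N\to\infty}\varlimsup_nn^{-1}\log P(\|X^n\|>N)
=\lim_{\delta\to0}\varlimsup_nn^{-1}\log P(\omega(X^n,\delta)>\eta)=-\infty;
\]

$\beta)$ for every $\phi\in\Cc$,
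\begin{align}
\lim_{\delta\to0}\varlimsup_nn^{-1}\log P(\|X^n-\phi\|\le\delta)&\le-I(\phi),\label{UB}\\
\lim_{\delta\to0}\varliminf_nn^{-1}\log P(\|X^n-\phi\|\le\delta)&\ge-I(\phi).\label{LB}
\end{align}
Then $X^n$ obeys the large deviation principle with rate function $I$, extended
by $\infty$ to $\D\setminus\Cc$.
\end{theorem}

The new work is in \eqref{LB}. We move a path of finite action by a random
amount of size $\delta=e^{-r}$. By H\"older continuity, this affects the cost
only of those jumps that are made where $\log(1/\rho)>\alpha r/2$. As the action
is finite, the mass of these jumps is an integrable function of $r$. Their mean
cost after the move is at most about $\psi^{-1}(2dr)$. If
$\int^\infty dr/\psi^{-1}(r)=\infty$, the product of mass and cost tends to zero
along a sequence. A Borel--Cantelli argument then shows that, from almost every
starting point, the discrete jumps avoid the places where $\rho$ is extremely
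small.

Several ingredients have earlier sources. Moving the initial point is used in
\cite{PR}, and averaging over it is in the spirit of DiPerna and Lions \cite{DL}.
Negative moments of the two point motion (Lemma \ref{twopoint}) are a standard
tool for stochastic flows \cite{Ku}. The contraction toward an interior point in
Section 8 is taken from \cite{PS}. The name ``logarithmic integral'' is borrowed
from the theory of quasianalytic classes, where the same integral occurs \cite{Ko}.

\section{\bf Cumulant. Logarithmic integral. Main results}

\noindent{\bf 1.} For $\lambda,y\in\R^d$ define the cumulant and its
Legendre--Fenchel transform by
\begin{gather*}
G(\lambda;t,X)=\lambda\cdot a+\tfrac12|b^\top\lambda|^2
+\int_E\big[\rho\,(e^{\lambda\cdot f}-1)-\lambda\cdot f\big]dq,\\
H(y;t,X)=\sup_\lambda[\lambda\cdot y-G(\lambda;t,X)].
\end{gather*}
The action is
\[
I_x(\phi)=\int_0^TH(\dot\phi_t;t,\phi)\,dt
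\]
if $\phi$ is absolutely continuous with $\phi_0=x$, and $I_x(\phi)=\infty$
otherwise. We put
\[
L(t,X,u)=\log^+\big(1/\rho(t,X,u)\big)\in[0,\infty].
\]

\noindent{\bf 2.} Let $\Psi$ be the class of continuous strictly increasing
functions $\psi\ge0$ on $[0,\infty)$ with $\psi(s)\ge\sqrt s$ for large $s$. We
are interested in the property
\begin{equation}\label{div}
\int_1^\infty\frac{\psi(s)}{s^2}\,ds=\infty .
\end{equation}
By Fubini's theorem it is equivalent to $\int^\infty dr/\psi^{-1}(r)=\infty$.

\smallskip
{\bf III} (logarithmic integral condition). There are $\psi\in\Psi$ satisfying
\eqref{div} and a measurable function $L_0$ such that
$L(t,X,u)\le L_0(t,X_{t-},u)$ and, for every ball $B$,
\[
\sup_{t,u}\int_B\exp\psi(L_0(t,y,u))\,dy<\infty .
\]

\emph{Remark.} For Markovian $\rho$ one takes $L_0=L$. Then {\bf III} holds, with
linear $\psi$, if some negative power of $\rho$ is locally integrable, uniformly
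in $(t,u)$. By the sublevel set estimate of van der Corput type \cite{CCW}, this
is so for smooth intensities that vanish to finite order, uniformly in $(t,u)$.
In particular, {\bf III} holds if $E_0$ is finite and each $\rho(\cdot,u)$ is a
nonzero real analytic function of the state. Functions such as
$\psi(s)\sim s/\log s$ admit zeros of infinite order as well.

\begin{theorem}\label{main}
Let $a,b,f$ be Markovian, let $\rho^n=\rho$, and let {\bf I}--{\bf III} hold.
Then for Lebesgue almost every $x\in\R^d$, the sequence $X^n$ with $x_n=x$ obeys
the large deviation principle with rate function $I_x$.
\end{theorem}

By the example of Section 1, ``almost every'' cannot be replaced by ``every''.
The next theorem shows that \eqref{div} cannot be weakened either.

\begin{theorem}\label{sharp}
Let $\psi\in\Psi$ and $\int_1^\infty\psi(s)s^{-2}ds<\infty$. There is a
$C^\infty$ function $\rho:\R^2\to[0,1]$ with the following properties. It equals
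$1$ outside a compact set and vanishes only at the origin, and
$\exp\psi(\log1/\rho)$ is locally integrable. Let $X^n$ start at $x$, jump by
$(1/n,0)$ at rate $n\rho(X^n_{t-})$, and jump by $(0,1/n)$ at rate $n$. Then for
every $x\in(-1,0)^2$ there is $\phi$ with $I_x(\phi)<\infty$ and
\[
\lim_{\delta\to0}\varliminf_nn^{-1}\log P(\|X^n-\phi\|\le\delta)=-\infty .
\]
For $x=(-1/3,-1/2)$ the large deviation principle does not hold with any rate
function.
\end{theorem}

\noindent{\bf 3.} We turn to density dependent chains. Let $O\subset\R^d$ be open
and convex, and let $\gamma_1,\dots,\gamma_R$ generate the group $\Z^d$. The
chain lives on $S_n=\overline O\cap(x_n+n^{-1}\Z^d)$ and jumps from $y$ to
$y+\gamma_r/n$ at rate $n\rho^n_r(y)$. This rate is zero if the jump would leave
$\overline O$. We assume that $\rho_r^n(y)\le l(1+|y|)$ and that
$\rho^n_r-\rho_r\to0$ uniformly on bounded parts of $S_n$, where the functions
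$\rho_r\ge0$ are $\alpha$-H\"older on bounded subsets of $\overline O$.

This is a case of \eqref{sde} with $E=E_0=\{1,\dots,R\}$, counting measure $q$,
$f=\gamma_r$, $a=\sum\gamma_r$ and $b=0$. For this purpose we extend $\rho_r$ to
$\R^d$ by projection onto $\overline O$ and put $\rho_r^n=\rho_r$ off $S_n$. Let
$I^O_x$ equal $I_x$ on paths in $\overline O$ and $\infty$ on other paths. The
counterpart of {\bf III} is

\smallskip
{\bf IV}. For some $\psi\in\Psi$ satisfying \eqref{div}, the functions
$\exp\psi(\log^+1/\rho_r)$ are integrable over bounded subsets of $O$.

\smallskip
This holds if the $\rho_r$ are analytic in a neighborhood of $\overline O$ and not
identically zero in $O$. It also holds if they are bounded below by a power of
the distance to $\partial O$.

A hyperplane $\{k\cdot y=\theta\}$ that meets $O$ is called a \emph{wall} if
$k\in\Z^d$, $\max_rk\cdot\gamma_r=1$, and every $\rho_r$ with $k\cdot\gamma_r=1$
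vanishes on the part of the hyperplane inside $O$.

\begin{theorem}\label{chain}
Let {\bf IV} hold, and let $x_n\to x\in O$ with $\rho_r(x)>0$ for all $r$.

{\rm(i)} If all $\rho_r$ are positive in $O$, the chain obeys the large deviation
principle with rate function $I_x^O$.

{\rm(ii)} Let all $\rho_r$ be real analytic in $O$, and let
$C^{-1}\rho_r\le\rho_r^n\le C\rho_r$ on each compact subset of $O$ for large $n$.
If there is no wall, the same conclusion holds. If $\{k\cdot y=\theta\}$ is a
wall, the conclusion fails whenever $x$ is close enough to a point of the wall in
$O$, $k\cdot x<\theta$, and $n(\theta-k\cdot x_n)\in\Z$ for infinitely many $n$.
\end{theorem}

\noindent{\bf 4.} In the last result all coefficients may depend on the past, and
nothing is assumed about the zeros of $\rho$. It applies, for instance, to
$\rho^n=\rho+1/n$, which models rare immigration or mutation.

\begin{theorem}\label{floor}
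Let $q(E)<\infty$, let $h$ be bounded, and let $x_n=x$. Suppose that on bounded
sets $\rho^n-\rho=O(n^{-\alpha})$ and $\rho^n\ge n^{-N}$ for some $N$. Then for
every $x$ the sequence $X^n$ obeys the large deviation principle with rate
function $I_x$.
\end{theorem}

\emph{Remark 1.} If the conditions hold for all $T$, then
\cite[Theorem 1.3]{LP} extends these principles to the half line.

\emph{Remark 2.} Our results do not contain all the earlier ones. In \cite{LP} the
coefficients are only continuous. Under its monotonicity assumption, \cite{AAPR}
admits faster decay of the rates and starting points on the boundary.

\section{\bf Exponential tightness}

Let $G^n$ be the cumulant with $\rho^n$ in place of $\rho$. By It\^o's formula,
for bounded predictable $\lambda(t)$ the process
\begin{equation}\label{super}
\exp\Big(n\int_0^t\lambda(s)\cdot dX^n_s-n\int_0^tG^n(\lambda(s);s,X^n)ds\Big)
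\end{equation}
is a positive local martingale, and hence a supermartingale.

\begin{theorem}\label{tight}
Property $\alpha)$ of Theorem \ref{scheme} holds.
\end{theorem}

\begin{proof}
Put $U_t=1+X^{n*}_t$ and $Y_t=\int_0^tU_{s-}^{-1}dX^n_s$. Let $|\lambda|=\theta$
and $z=\theta|f|/U_{t-}$. By {\bf I}, both $z$ and $\rho^nz$ are at most
$l\theta h$. Since $(e^z-1)/z$ increases, $\rho^n(e^z-1)\le e^{l\theta h}-1$.
Therefore
\[
G^n(\lambda/U_{t-};t,X^n)\le g(\theta):=l\theta+\tfrac12l^2\theta^2+K(l\theta)
+2l\theta\int_{E_0}h\,dq .
\]
The maximal inequality for \eqref{super}, used for each coordinate, gives
\[
P\Big(\sup_{s\le t\le s+\delta}|Y_t-Y_s|>\eta\Big)
\le2d\exp\big(-n[\theta\eta/\sqrt d-\delta g(\theta)]\big).
\]
Divide $[0,T]$ into $k$ equal intervals. Given $\eta\le1/4$ and $N$, choose
$\theta$ and then $k$ so large that, outside an event of probability
$2dk\,e^{-nN}$, on every interval $Y$ stays within $\eta$ of its value at the left
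end $s$. Since $dX^n=U_-dY$ and $U$ is nondecreasing, integration by parts gives
$|X^n_t-X^n_s|\le2\eta U_t$ on that interval. Hence $U$ at most doubles on each
interval, so $U_T\le2^k(1+|x_n|)$. Also $\omega(X^n,T/k)\le6\eta U_T$. The first
bound gives the first limit in $\alpha)$. The second bound together with the first
limit gives the other.
\end{proof}

\section{\bf Controls. Upper bound}

\noindent{\bf 1.} Let $\ell(w|\rho)=w\log(w/\rho)-w+\rho$, with $\ell(0|\rho)=\rho$
and $\ell(w|0)=\infty$ for $w>0$. For real $z$,
\begin{equation}\label{young}
zw\le\ell(w|\rho)+\rho(e^z-1),
\end{equation}
with equality at $w=\rho e^z$. Taking $z=\pm\theta h$ we get
\begin{equation}\label{young2}
\theta h|w-\rho|\le\ell(w|\rho)+\rho(e^{\theta h}-1-\theta h).
\end{equation}

A \emph{control} is a pair $c=(v,w)$ of nonrandom functions $v(t)$ and
$w(t,u)\ge0$ with
\[
J_0(c):=\frac12\int_0^T|v|^2dt+\iint\ell(w|1)<\infty .
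\]
Let $\phi^{x,c}$ be the solution of
\begin{equation}\label{ode}
\dot\phi_t=A^c(t,\phi):=a(t,\phi)+b(t,\phi)v(t)+\int_Ef(t,\phi,u)(w(t,u)-1)\,q(du),
\quad\phi_0=x .
\end{equation}
It exists and is unique. Indeed, $A^c(t,\cdot)$ has Lipschitz constant
$k_c(t)=l(1+|v|+\int h|w-1|dq)$, and $\int_0^Tk_c\,dt\le C(1+J_0(c))$ by
\eqref{young2}. With $\phi=\phi^{x,c}$, the \emph{cost} of $c$ is
\begin{equation}\label{cost}
J(x,c)=\frac12\int_0^T|v|^2dt+\iint\ell\big(w\,|\,\rho(t,\phi,u)\big).
\end{equation}
Let $\mu_c$ be the finite measure $w\,dt\,dq$ on $[0,T]\times E_0$. Then
\begin{equation}\label{split}
J(x,c)=J_0(c)+\int L(t,\phi,u)\,d\mu_c+\iint\big(\rho-1-w\log^+\rho\big).
\end{equation}
The last integrand vanishes off $E_0$, and the last term is continuous in
$\phi\in\Cc$ and $w\in L^1([0,T]\times E_0)$. Only the middle term is singular.

Let $\widetilde I(\phi)$ be the supremum of
$\int_0^T\lambda\cdot d\phi-\int_0^TG(\lambda(t);t,\phi)dt$ over nonrandom step
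functions $\lambda$. The next lemma is of a familiar kind; compare
\cite[Lemma 6.1]{LP}.

\begin{lemma}\label{dual}
For $\phi\in\Cc$ with $\phi_0=x$,
\[
I_x(\phi)=\widetilde I(\phi)=\min\{J(x,c):\phi^{x,c}=\phi\}\qquad(\min\varnothing=\infty).
\]
\end{lemma}

\begin{proof}
Clearly $\widetilde I\le I_x$. If $\phi=\phi^{x,c}$, then $I_x(\phi)\le J(x,c)$ by
\eqref{young}. So we assume $\widetilde I(\phi)<\infty$ and look for $c$ with
$\phi^{x,c}=\phi$ and $J(x,c)\le\widetilde I(\phi)$.

Freeze the path argument of $a,b,f,\rho$ at $\phi$. Then \eqref{ode} defines a path
$\xi^c$ that is affine in $c$, and \eqref{cost} defines a convex functional
$\bar J(c)$. Note that $\bar J(c)<\infty$ implies $J_0(c)<\infty$. By
\eqref{young2}, for every measurable set $A$,
\[
\iint_Ah|w-\rho|\le\theta^{-1}\Big(\bar J(c)+C\iint_A(e^{\theta h}-1-\theta h)\Big).
\]
Identify $c$ with $(v,h(w-\rho))\in L^2\times L^1$. The level sets of $\bar J$ are
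convex, and closed by Fatou's lemma. By the last inequality and the
Dunford--Pettis theorem they are weakly compact. The maps $c\mapsto\xi^c_t$ are
weakly continuous. Hence, for $0=t_0<\dots<t_k=T$, the function
\[
(z_1,\dots,z_k)\mapsto\min\{\bar J(c):\xi^c_{t_i}-\xi^c_{t_{i-1}}=z_i\ \text{for all }i\}
\]
is convex and lower semicontinuous. Its conjugate at $(\lambda_1,\dots,\lambda_k)$
is $\int_0^TG(\lambda(t);t,\phi)dt$, where $\lambda(t)=\lambda_i$ on
$(t_{i-1},t_i]$. The maximum in the conjugate is attained at $v=b^\top\lambda$,
$w=\rho e^{\lambda\cdot f}$. By the Fenchel--Moreau theorem there is $c$ with
$\bar J(c)\le\widetilde I(\phi)$ and $\xi^c_{t_i}=\phi_{t_i}$ for all $i$. By
compactness, a single $c$ does this for all partitions. Then $\xi^c=\phi$, that is,
$\phi=\phi^{x,c}$.
\end{proof}

\noindent{\bf 2.} The upper bound follows as in \cite[Theorem 6.1]{LP}.

\begin{theorem}\label{upper}
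Inequality \eqref{UB} holds with $I=I_x$.
\end{theorem}

\begin{proof}
We may assume $\phi_0=x$. Fix a step function $\lambda$. By {\bf I} and {\bf II},
on the event $\|X^n-\phi\|\le\delta$ the exponent in \eqref{super} at $t=T$ is at
least
\[
n\Big(\int_0^T\lambda\cdot d\phi-\int_0^TG(\lambda(t);t,\phi)dt-\eps_{n,\delta}\Big),
\qquad\lim_{\delta\to0}\varlimsup_n\eps_{n,\delta}=0 .
\]
The expectation of \eqref{super} is at most $1$. Take the supremum over $\lambda$
and apply Lemma \ref{dual}.
\end{proof}

\section{\bf Change of measure}

We call a control \emph{simple} if $w=1$ for $u$ outside a set of finite
$q$-measure, and $w=0$ wherever $h(u)$ exceeds some constant. For a simple control
put $dQ^n=Z^n(c)\,dP^\circ$, where
\[
Z^n(c)=\exp\Big(\sqrt n\int_0^Tv\cdot dW^n-\frac n2\int_0^T|v|^2dt
+\iint\log w\,dp^n-\iint(w-1)\,dq^n\Big).
\]
Under $Q^n$ the process $\widetilde W^n=W^n-\sqrt n\int v\,dt$ is a Wiener process,
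$p^n$ is Poisson with intensity $wq^n$, and
\begin{equation}\label{tilt}
dX^n_t=A^c(t,X^n)dt+\frac1{\sqrt n}\,b\,d\widetilde W^n_t
+\frac1n\int_Ef\,[p^n-wq^n](dt,du).
\end{equation}
The intensity $\rho^n$ does not appear in \eqref{tilt}.

Let $\phi=\phi^{x,c}$. Stop $X^n$ when $|X^n_t-\phi_t|$ first exceeds $1$. The
martingale part of \eqref{tilt} then has variance at most $C/n$. By the
inequalities of Doob and Gronwall, the stopped supremum of $|X^n_t-\phi_t|^2$ has
mean at most $C(|x_n-x|^2+1/n)$. Thus
\begin{equation}\label{lln}
Q^n(\Gamma_n)\to1,\qquad\Gamma_n=\{\|X^n-\phi\|\le|x_n-x|^{1/2}+n^{-1/4}\}.
\end{equation}

\begin{lemma}\label{change}
Let $c$ be simple, $\phi=\phi^{x,c}$ and $J(x,c)<\infty$. Then
\begin{equation}\label{low}
\varliminf_nn^{-1}\log P(\|X^n-\phi\|\le\delta)\ge-J(x,c)\quad\text{for all }\delta>0
\end{equation}
in each of the following cases.

{\rm(a)} $\rho(t,\phi,u)$ is bounded away from zero.

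{\rm(b)} $x_n=x$, $\rho^n-\rho=O(n^{-\alpha})$ on bounded sets, and there are
numbers $m_n\ge0$ with
\begin{gather}
m_n\,\mu_c\{(t,u):L(t,\phi,u)>\tfrac\alpha8\log n\}\to0,\label{b1}\\
Q^n\big(\Gamma_n\cap\{p^n\text{ has an atom }(t,u)\text{ with }
\rho^n(t,X^n,u)<e^{-m_n}\}\big)\to0 .\label{b2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{dens}, $P(\Gamma_n)\ge E_{Q^n}[1_{\Gamma_n}Z^n/Z^n(c)]$. If $g$ is
nonrandom and $\iint|g|w<\infty$, then $n^{-1}\iint g\,dp^n\to\iint gw$ in
$Q^n$-probability. In particular $n^{-1}\log Z^n(c)\to J_0(c)$.

Consider case (b), and let $F_n$ be the set in \eqref{b1}. On $\Gamma_n$ we have
$|\rho^n(t,X^n,u)-\rho(t,\phi,u)|\le Cn^{-\alpha/4}$. Off $F_n$ we have
$\rho(t,\phi,u)\ge n^{-\alpha/8}$, and on $F_n$ we have $\rho(t,\phi,u)\le1$. So on
$\Gamma_n$, outside the event in \eqref{b2}, every atom of $p^n$ with $u\in E_0$
satisfies
\[
-\log\rho^n(t,X^n,u)\le-\log\rho(t,\phi,u)+Cn^{-\alpha/8}+m_n1_{F_n}(t,u)
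\]
for large $n$. The mean of $n^{-1}m_np^n(F_n)$ tends to zero by \eqref{b1}. Hence,
for every $\eps>0$, with $Q^n$-probability tending to one,
\[
-n^{-1}\log Z^n\le\iint\big(\rho(t,\phi,u)-1-w\log\rho(t,\phi,u)\big)+\eps
=J(x,c)-J_0(c)+\eps .
\]
In case (a) the same holds because $\log\rho^n(t,X^n,u)-\log\rho(t,\phi,u)\to0$
uniformly on $\Gamma_n$. In both cases
$P(\Gamma_n)\ge\frac12e^{-n(J(x,c)+2\eps)}$ for large $n$.
\end{proof}

\section{\bf Averaging over the starting point}

\noindent{\bf 1.} The following lemma is the only place where \eqref{div} is used.

\begin{lemma}\label{log}
Let $\psi\in\Psi$ satisfy \eqref{div}. Let $\phi\in\Cc$, and let $\mu$ be a finite
measure on $[0,T]\times E_0$ with $\int L(t,\phi,u)d\mu<\infty$. Suppose that for
each small $\delta$ there is a random path $\xi^\delta$ with
\[
\|\xi^\delta-\phi\|\le C\delta,\qquad
\sup_{t,u}E\exp\psi(L(t,\xi^\delta,u))\le C\delta^{-d}.
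\]
Then $\varliminf_{\delta\to0}E\int L(t,\xi^\delta,u)d\mu\le\int L(t,\phi,u)d\mu$.
\end{lemma}

\begin{proof}
Write $\delta=e^{-r}$ and $m(r)=\psi^{-1}(2dr)$. Since $s\le Ce^{\psi(s)/2}$, for
$s>m(r)$ we have $s\le Ce^{\psi(s)-dr}$. Hence for all $(t,u)$
\[
EL(t,\xi^\delta,u)\le m(r)+C .
\]
If $L(t,\phi,u)\le\alpha r/2$, then $\rho(t,\phi,u)\ge\delta^{\alpha/2}$, and
{\bf II} gives $L(t,\xi^\delta,u)\le L(t,\phi,u)+C\delta^{\alpha/2}$. With
$\tau(r)=\mu\{L(t,\phi,u)>\alpha r/2\}$ we obtain
\[
E\int L(t,\xi^\delta,u)d\mu\le\int L(t,\phi,u)d\mu+C\delta^{\alpha/2}+(m(r)+C)\tau(r).
\]
Now $\int_0^\infty\tau(r)dr=\frac2\alpha\int L(t,\phi,u)d\mu<\infty$, whereas
$\int^\infty dr/m(r)=\infty$. Therefore
$\varliminf_{r\to\infty}m(r)\tau(r)=0$.
\end{proof}

\noindent{\bf 2.} For a fixed starting point the cost need not be continuous in the
control, but its average is. We give the set of controls the metric
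\[
\|v-v'\|_{L^2}+\iint h|w-w'|+|J_0(c)-J_0(c')| .
\]
It is separable, being a subset of $L^2\times L^1\times\R$. Simple controls are
dense in it. To see this, change $w$ to $0$ on $\{h>j\}$ and to $1$ on $\{h<1/j\}$,
and let $j\to\infty$; note that $q(h\ge1/j)<\infty$ and $\int_{h>j}h\,dq\to0$.

\begin{lemma}\label{cont}
Let $B$ be a ball, $\psi\in\Psi$ and $c_j\to c$. Then
$\sup_{y\in B}\|\phi^{y,c_j}-\phi^{y,c}\|\to0$. If
\[
\sup_{j,t,u}\int_B\exp\psi(L(t,\phi^{y,c_j},u))\,dy<\infty,
\]
then also $\int_BJ(y,c_j)dy\to\int_BJ(y,c)dy<\infty$.
\end{lemma}

\begin{proof}
The first claim follows from Gronwall's inequality. It implies that
$L(t,\phi^{y,c_j},u)\to L(t,\phi^{y,c},u)$ in $[0,\infty]$. These functions are
uniformly integrable in $y\in B$. So their integrals over $B$ converge for every
$(t,u)$, and they are bounded uniformly in $(j,t,u)$. Since $h\ge1$ on $E_0$, we have
$w_j\to w$ in $L^1([0,T]\times E_0)$. Now use \eqref{split}.
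\end{proof}

\noindent{\bf 3.} Next we show that the tilted process cannot concentrate on small
sets. Let $X^{n,y}$ be the solution of \eqref{tilt} that starts at $y$. It is
continuous in probability in $y$, and we take a jointly measurable version.

\begin{lemma}\label{twopoint}
Let $a,b,f$ be Markovian, $c$ a simple control and $B$ a ball. There is $C$ such that
for large $n$, all $t\le T$ and all Borel sets $\Gamma\subset\R^d$,
\[
\int_BQ^n(X^{n,y}_t\in\Gamma)\,dy\le C|\Gamma|^{1/2}.
\]
\end{lemma}

\begin{proof}
For $\eps>0$ let $V(z)=(\eps^2+|z|^2)^{-d}$. With $C$ independent of $\eps$,
\[
|z||\nabla V(z)|\le CV(z),\qquad
|z|^2|\nabla^2V(z')|\le CV(z)\quad\text{if }|z'-z|\le|z|/2 .
\]
Apply It\^o's formula to $V(z_t)$, where $z_t=X^{n,y}_t-X^{n,y'}_t$. A jump of $z_t$
has size at most $lh(u)|z_{t-}|/n$. As $c$ is simple, this is at most $|z_{t-}|/2$
for large $n$. So the drift of $V(z_t)$ is at most
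$C\big(k_c(t)+\int h^2w\,dq\big)V(z_t)$, and the factor in front of $V(z_t)$ is
integrable in $t$. It follows that $E_{Q^n}V(z_t)\le CV(y-y')$. Therefore
\[
\int_B\int_BQ^n(|X^{n,y}_t-X^{n,y'}_t|\le\eps)\,dy\,dy'
\le C\eps^{2d}\int_{\R^d}V(z)dz=C\eps^d .
\]
Let $\pi$ be the random image of Lebesgue measure on $B$ under
$y\mapsto X^{n,y}_t$. For the dyadic cubes $\Delta$ of any one generation, the last
bound gives $E_{Q^n}\sum_\Delta\pi(\Delta)^2\le C|\Delta|$. If $\Gamma$ is a union of
$N$ of them, the Cauchy--Schwarz inequality gives
$E_{Q^n}\pi(\Gamma)\le(CN|\Delta|)^{1/2}=C|\Gamma|^{1/2}$. This extends to open sets
by monotone convergence, and to Borel sets by outer regularity.
\end{proof}

\section{\bf Lower bound. Proof of Theorems \ref{main} and \ref{floor}}

\begin{theorem}\label{lower}
Under the conditions of Theorem \ref{main}, for almost every $x$, inequality
\eqref{LB} holds with $I=I_x$ for all $\phi\in\Cc$.
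\end{theorem}

\begin{proof}
The coefficients of \eqref{ode} are Markovian. So the map $y\mapsto\phi^{y,c}_t$ and
its inverse have Lipschitz constant $\exp\int_0^Tk_c\,dt$. By {\bf III} and a change
of variables, for every ball $B$,
\begin{equation}\label{flow}
\sup_{t,u}\int_B\exp\psi(L(t,\phi^{y,c},u))\,dy\le C,
\end{equation}
where $C$ depends on $c$ only through a bound for $J_0(c)$. In particular
$J(\cdot,c)$ is locally integrable. Fix a countable dense set $\mathcal S$ of simple
controls.

\smallskip
\emph{Step 1. For almost every $x$, \eqref{low} holds for all $c\in\mathcal S$.}
Fix $c\in\mathcal S$ and a ball $B$. We check case (b) of Lemma \ref{change} with
$m_n=36\log^2n$. By \eqref{flow}, $\int L(t,\phi^{x,c},u)^2d\mu_c<\infty$ for almost
every $x$. This gives $J(x,c)<\infty$ and \eqref{b1}.

For $x\in B$, on the event $\Gamma_n$ the process stays in a fixed ball $B'$. For
large $n$ we have $\psi(m_n)\ge6\log n$, so by {\bf III}
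\[
|\{y\in B':L_0(t,y,u)>m_n\}|\le Cn^{-6}\quad\text{for all }(t,u).
\]
The probability in \eqref{b2} is at most the mean number of atoms $(t,u)$, $u\in E_0$,
at which $X^{n,x}_{t-}$ lies in this set. By Lemma \ref{twopoint}, the integral of this
mean over $x\in B$ is at most $n\,\mu_c([0,T]\times E_0)\,Cn^{-3}$. The bound is
summable in $n$. Hence \eqref{b2} holds for almost every $x\in B$.

\smallskip
\emph{Step 2. For almost every $x$, the controls in $\mathcal S$ are enough.}
Let $\mathcal F$ be the countable family of functionals
$F(\phi)=N(1\wedge\|\phi-\chi\|)$, where $N=1,2,\dots$ and $\chi$ runs through a
countable dense subset of $\Cc$. The functions
\[
U_F(y)=\inf_{c\in\mathcal S}\big[J(y,c)+F(\phi^{y,c})\big]
\]
are nonnegative and locally integrable. Almost every $x$ is a Lebesgue point of all
of them. Fix such an $x$, and let $c$ be any control with $J(x,c)<\infty$. Since
$\mathcal S$ is dense, Lemma \ref{cont} and \eqref{flow} give
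\[
\int_{B(x,\delta)}U_F(y)\,dy\le\int_{B(x,\delta)}\big[J(y,c)+F(\phi^{y,c})\big]dy .
\]
Let $\xi^\delta=\phi^{y,c}$ with $y$ uniformly distributed in $B(x,\delta)$. By
\eqref{flow}, Lemma \ref{log} applies with $\phi=\phi^{x,c}$ and $\mu=\mu_c$. Divide
by $|B(x,\delta)|$, take the lower limit and use \eqref{split}. We obtain
\begin{equation}\label{enough}
U_F(x)\le J(x,c)+F(\phi^{x,c}),\qquad F\in\mathcal F .
\end{equation}
The exceptional set of $x$ does not depend on $c$.

\smallskip
\emph{Step 3.} Let $x$ be as in both steps and let $I_x(\phi)<\infty$. By Lemma
\ref{dual}, $\phi=\phi^{x,c}$ with $J(x,c)=I_x(\phi)$. Take $\eps\in(0,1)$, an integer
$N>I_x(\phi)+2$, and $\chi$ with $N\|\phi-\chi\|\le\eps$. By \eqref{enough} there is
$c'\in\mathcal S$ with $J(x,c')+F(\phi^{x,c'})\le I_x(\phi)+2\eps$. Thus
\[
J(x,c')\le I_x(\phi)+2\eps,\qquad\|\phi^{x,c'}-\phi\|\le(I_x(\phi)+3)/N .
\]
Apply \eqref{low} to $c'$, and let $N\to\infty$ and $\eps\to0$.
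\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Theorems \ref{scheme}, \ref{tight}, \ref{upper} and \ref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{floor}]
Only \eqref{LB} has to be checked. All controls are now simple. Let
$I_x(\phi)<\infty$, take $c$ from Lemma \ref{dual}, and put $m_n=N\log n$. The event in
\eqref{b2} is empty, and \eqref{b1} holds because $\int L(t,\phi,u)d\mu_c<\infty$.
Lemma \ref{change} gives \eqref{LB}.
\end{proof}

\section{\bf Density dependent chains. Proof of Theorem \ref{chain}}

\noindent{\bf 1.} We first study how the chain crosses the zero set. In the next two
lemmas the rates are as in Theorem \ref{chain}(ii). Let $\mathcal Z$ be the set of
points of $O$ at which some $\rho_r$ vanishes. We call $z\in\mathcal Z$
\emph{passable} if it has two properties. First, near $z$ there is an analytic
function $\zeta$ with $\zeta(z)=0$ and $\nabla\zeta(z)\ne0$, such that
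$\rho_r\ge\kappa|\zeta|^j$ for some $j$ and all $r$. Second, if $\nu$ is one of the
vectors $\pm\nabla\zeta(z)$ and $\max_r\nu\cdot\gamma_r>0$, then there is $r$ with
$\nu\cdot\gamma_r>0$ such that

\smallskip
(A) $\rho_r(z)>0$, \ or \ (B) $\nu\cdot\gamma_{r'}\notin(\nu\cdot\gamma_r)\Z$ for some $r'$.

\begin{lemma}\label{generic}
Suppose there is no wall, and let $\beta\in\R^d\setminus\{0\}$. Then almost every line
parallel to $\beta$ meets $\mathcal Z$ only at passable points $z$ with
$\nabla\zeta(z)\cdot\beta\ne0$.
\end{lemma}

\begin{proof}
The analytic function $\prod_r\rho_r$ vanishes to finite order at each point. So
$\mathcal Z$ is covered by countably many small connected pieces $\Sigma$ of
hypersurfaces $\{\zeta=0\}$, where $\zeta$ is this function or one of its partial
derivatives and $\nabla\zeta\ne0$. Near $\Sigma$ write $\rho_r=\zeta^{j_r}e_r$, with
$e_r$ analytic and not identically zero on $\Sigma$. At almost every point of $\Sigma$
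all $e_r$ are nonzero, and the first property holds there.

Suppose that the second property fails for $\nu$ at $z\in\Sigma$. As (B) fails, the
positive numbers among the $\nu\cdot\gamma_r$ divide one another, so they have a common
value. Let $k$ be $\nu$ divided by this value. All $k\cdot\gamma_r$ are integers and the
$\gamma_r$ generate $\Z^d$. Hence $k\in\Z^d$ and $\max_rk\cdot\gamma_r=1$. As (A) fails,
$\rho_r(z)=0$ whenever $k\cdot\gamma_r=1$. If this happens on a subset of $\Sigma$ of
positive surface measure, then it happens on such a subset with a single $k$. By
analyticity, $k\cdot y$ is then constant on $\Sigma$, and these $\rho_r$ vanish on
$\Sigma$. Since $O$ is convex, they vanish on the whole section of $O$ by the hyperplane
of $\Sigma$. This hyperplane would be a wall.

So the points that are not passable form a set of zero $(d-1)$-dimensional measure, and
its projection along $\beta$ is a null set. The points of $\Sigma$ with
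$\nabla\zeta\cdot\beta=0$ project to a null set by Sard's theorem. (For $d=1$ both
exceptional sets are empty.)
\end{proof}

\begin{lemma}\label{cross}
Let $z$ be passable, let $\beta=\sum w_r\gamma_r$ with all $w_r>0$, and let
$\nabla\zeta(z)\cdot\beta\ne0$. There is $C$ such that the following holds for small
$\eps$ and $n\ge n_0(\eps)$. From any $y\in S_n$ with $|y-(z-\eps\beta)|\le\eps^2$, with
probability at least $\exp(-Cn\eps\log(1/\eps))$, the chain makes exactly
$\lfloor2\eps nw_r\rfloor$ jumps of each type $r$ in time $2\eps$.
\end{lemma}

\begin{proof}
Choose the sign of $\zeta$ so that $\nu=\nabla\zeta(z)$ has $\nu\cdot\beta>0$. Call a
jump $\gamma_i$ \emph{upward} if $\nu\cdot\gamma_i>0$, and let $r$ satisfy (A) or (B). In
whatever order the jumps are made, the chain stays within $C\eps$ of $z$. There
$\zeta(p)=\nu\cdot(p-z)+O(\eps^2)$, and a jump of type $i$ changes $\zeta$ by
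$(\nu\cdot\gamma_i+O(\eps))/n$.

We choose an order. First come all jumps that are not upward. During them
$\zeta\le-3\sigma\eps$, where $\sigma>0$ is a small constant. Then come the upward jumps,
which increase $\zeta$ to a final value of at least $3\sigma\eps$. Among these, the jumps
of type $r$ form one block. Wherever it is placed, the block increases $\zeta$ by at least
$3\sigma\eps$. We place it as late as possible subject to $\zeta\le-\sigma\eps$ at its
start. Then $\zeta\ge\sigma\eps$ at its end. So all jumps outside the block are made from
points with $|\zeta|\ge\sigma\eps$.

In case (A), the limiting rates of the jumps in the block are at least $\kappa$. In case
(B), let $3\sigma'$ be the distance from $\nu\cdot\gamma_{r'}$ to $(\nu\cdot\gamma_r)\Z$.
Suppose a jump of the block is made from a point $p$ with $n|\zeta(p)|<\sigma'$. Then we
move one jump of type $r'$ to the other side of the block. The points outside the block move
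by $O(1/n)$. The points of the block now have the form $p\pm\gamma_{r'}/n+i\gamma_r/n$, and
for bounded $i$ the value of $n\zeta$ there is
\[
n\zeta(p)\pm\nu\cdot\gamma_{r'}+i\,\nu\cdot\gamma_r+O(\eps).
\]
This is at least $\sigma'$ in absolute value. The same is true for all other $i$, because
$\zeta$ increases along the block. So we may assume that $n|\zeta|\ge\sigma'$ throughout the
block. Then $|\zeta|\ge\kappa i/n$ at the $i$th point of the block on either side of
$\{\zeta=0\}$.

Let $N\le C\eps n$ be the total number of jumps. We have
$\rho^n_i\ge\kappa|\zeta|^j$ for every type $i$, and
$\sum_{i\le N}\log(n/i)\le Cn\eps\log(1/\eps)$. So in both cases the product of the values
of $\rho^n$ along the chosen sequence is at least $\exp(-Cn\eps\log(1/\eps))$. The
probability of making exactly this sequence in time $2\eps$ is at least that product times
$e^{-Cn\eps}(2\eps n)^N/N!$. The last factor is at least $e^{-Cn\eps}$ with a larger $C$.
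\end{proof}

\noindent{\bf 2.} \emph{Proof of Theorem \ref{chain}.} Theorems \ref{tight} and
\ref{upper} apply, and the chain stays in $\overline O$. So for the positive assertions we
need \eqref{LB} for a path $\phi$ in $\overline O$ with $I_x(\phi)<\infty$. Let $c=(0,w)$ be
the control from Lemma \ref{dual}.

Take $\theta_0>0$ so small that all points $x+\sum\theta_r\gamma_r$ with
$0\le\theta_r\le\theta_0$ lie in $O$ and have positive rates. The vectors
$\sum\theta_r\gamma_r$ cover a closed ball $B^\circ$ of positive radius. For
$\delta\in(0,1)$ put $B_\delta=x+\delta B^\circ$ and $c_\delta=(0,(1-\delta)w)$. If
$y=x+\delta z\in B_\delta$, then
\[
\phi^{y,c_\delta}_t=y+(1-\delta)(\phi_t-x)=(1-\delta)\phi_t+\delta(x+z).
\]
By convexity these paths lie in a compact subset of $O$. They are translates of one another
and lie within $C\delta$ of $\phi$. By {\bf IV}, Lemma \ref{log} applies with $\mu=\mu_c$
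and $y$ uniform in $B_\delta$. Also $\mu_{c_\delta}\le\mu_c$ and $J_0(c_\delta)\to J_0(c)$.
So by \eqref{split}, for every $\eta>0$ there are arbitrarily small $\delta$ with
\begin{equation}\label{avg}
|B_\delta|^{-1}\int_{B_\delta}J(y,c_\delta)\,dy<I_x(\phi)+\eta .
\end{equation}

In case (i), let $c'=c_\delta$ and choose $y\in B_\delta$ with $J(y,c')<I_x(\phi)+\eta$. All
rates are positive along $\phi^{y,c'}$.

In case (ii) with no wall, we first replace $c_\delta$ by a strictly positive step control
$c'$. Such controls are dense: average $w$ over dyadic intervals and add a small constant.
By Lemma \ref{cont} and {\bf IV} we can choose $c'$ so that \eqref{avg} still holds and the
polygons $\phi^{y,c'}$, $y\in B_\delta$, stay in $O$ and within $C\delta$ of $\phi$. The
inequality $J(y,c')<I_x(\phi)+\eta$ holds on a set of positive measure. By Lemma
\ref{generic} we can choose $y$ in this set so that the vertices of the polygon avoid
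$\mathcal Z$ and Lemma \ref{cross} applies at each point where an edge meets $\mathcal Z$. By
analyticity there are finitely many such points.

In both cases let $\xi$ go straight from $x$ to $y$ in time $\delta$, and then follow
$\phi^{y,c'}$ up to total time $T$. The first segment has positive rates and cost at most
$C\delta$. Moreover $\|\xi-\phi\|\le C\delta+\omega(\phi,\delta)$.

Remove a time interval of length $2\eps$ centered at each crossing of $\mathcal Z$. On each
remaining piece the rates are bounded away from zero, and Lemma \ref{change}(a) applies. That
lemma holds for every convergent sequence of starting points. Hence, for a given tube width
and up to an arbitrarily small loss in the exponent, its bound is uniform over starting
points near the beginning of the piece. On each removed interval we use Lemma \ref{cross}.
There the chain stays within $C\eps$ of $\xi$, and its distance from $\xi$ at the end equals
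its distance at the beginning up to $O(1/n)$. Choose the tube widths successively, from the
last piece to the first. The Markov property gives
\[
\varliminf_nn^{-1}\log P(\|X^n-\xi\|\le C\eps)
\ge-I_x(\phi)-2\eta-C\delta-C\eps\log(1/\eps),
\]
where the constants that multiply $\eps$ may depend on $\xi$. Let $\eps$, $\delta$ and $\eta$
tend to zero in this order. This proves \eqref{LB}.

Finally, let $\{k\cdot y=\theta\}$ be a wall and let $x$, $x_n$ be as in the last assertion.
Take $r$ with $k\cdot\gamma_r=1$, and let $\phi$ move from $x$ at constant speed in the
direction $\gamma_r$, across the wall and inside $O$. The function $\rho_r(\phi_t)$ is
analytic and not identically zero, so its logarithm is integrable and $I^O_x(\phi)<\infty$. If
$n(\theta-k\cdot x_n)\in\Z$, then $k\cdot X^n$ lives on $\theta+n^{-1}\Z$ and goes up only by
steps $1/n$. So it can exceed $\theta$ only by an upward jump made from the wall. For large $n$
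such jumps have rate zero near $\phi$. Thus $P(\|X^n-\phi\|\le\delta)=0$ for small $\delta$ and
infinitely many $n$. \qed

\section{\bf Sharpness of the logarithmic integral condition}

In this section we prove Theorem \ref{sharp}. Points of the plane are written $(s,y)$. We
construct $\rho$ so that the origin can be passed at finite cost along the axis $y=0$, but not
at bounded cost along nearby paths that avoid the axis.

\medskip
\noindent{\bf 1.} \emph{Construction.} All indices $k$ below are at least $k_1$, which is taken
large. Put
\[
y_k=\exp(-2^k),\qquad M_k=\tfrac14\psi^{-1}(2^{k-2}).
\]
Then $y_{k+1}=y_k^2$, the sequence $M_k$ increases, and $M_k\le4^k$. Since
$\int^\infty dr/\psi^{-1}(r)<\infty$, we have $\sum2^k/M_k<\infty$. Choose a nondecreasing
sequence $A_k\to\infty$ with $A_k\ge1$ and $\sum A_k^22^k/M_k<\infty$. We may assume that
$A_k2^{k+1}\le M_k$. Put $s_k=\sum_{j\ge k}(3/2)^{j-k}A_j/M_j$. Then
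\begin{equation}\label{sk}
s_k\ge\tfrac32s_{k+1},\quad s_kM_k\ge A_k,\quad s_k\ge4^{-k},\quad
\sum_kA_k2^ks_k\le4\sum_j\frac{A_j^22^j}{M_j}<\infty .
\end{equation}
Define the nested boxes $\Delta_k=[-s_k,s_k]\times[-y_k,y_k]$ and their parts
$\Delta_k'=\Delta_k\cap\{|y|\ge y_{k+1}\}$.

Let $\chi$ be a smooth even function, nonincreasing on $[0,\infty)$, equal to $1$ on $[0,1]$ and
to $0$ on $[3/2,\infty)$. Put $\rho(0,0)=0$, and elsewhere $\rho=e^{-L}$, where
\[
L(s,y)=\sum_k\chi(s/s_k)\,\chi(y/y_k)\,\Big[A_k2^k+M_k\big(1-\chi(2y/y_{k+1})\big)\Big].
\]
The term with index $k+1$ is supported in $\Delta_k$, so the sum is locally finite away from the
origin. Also
\begin{equation}\label{Lbig}
L\ge A_k2^k\ \text{ on }\Delta_k,\qquad L\ge M_k\ \text{ on }\Delta'_k .
\end{equation}

On $\Delta_k\setminus\Delta_{k+1}$ only the terms with index at most $k+1$ are present. There the
derivatives of $L$ of order $j\ge1$ are at most $C_j4^ky_{k+2}^{-j}\le C_jy_k^{-5j}$, while
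$\rho\le y_k^{A_k}$. So the derivatives of $\rho$ of order $j$ are at most $C_jy_k^{A_k-5j}$. They
tend to zero at the origin, and $\rho$ is $C^\infty$.

Consider the strip $y_{k+1}<|y|\le y_k$. Only the terms with index $i\le k+1$ are present there,
and $1-\chi(2y/y_{i+1})=0$ for $i\le k-2$. Hence
\[
L\le2A_{k+1}2^{k+1}+3M_{k+1}\le4M_{k+1},\qquad e^{\psi(L)}\le y_k^{-1/2}.
\]
Since $\sum y_k^{1/2}<\infty$, the function $e^{\psi(L)}$ is locally integrable.

On the axis, $L(s,0)=\sum A_k2^k\chi(s/s_k)$. This function is nonincreasing in $|s|$, and it is
integrable by \eqref{sk}.

\medskip
\noindent{\bf 2.} \emph{Failure of the lower bound.} Let $x=(x',x'')\in(-1,0)^2$. Let $\phi$ go at
constant speed from $x$ to $(x',0)$ during $[0,T/2]$, and then at constant speed to $(1,0)$. As
$L(\cdot,0)$ is integrable, $I_x(\phi)<\infty$.

Let $\Lambda$ be the sum of the values of $L$ at the points from which $X^n$ makes its horizontal
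jumps. Since $0\le\rho\le1$, formula \eqref{dens} gives
\begin{equation}\label{ZL}
e^{-\Lambda}\le Z^n\le e^{nT-\Lambda}.
\end{equation}
As $x''\notin\Z$, there are infinitely many $n$ with $\operatorname{dist}(nx'',\Z)\ge1/4$. For these
$n$ the chain always has $|y|\ge1/(4n)$. Fix a large $k_0$ with $3s_{k_0}<|x'|$, let
$\delta\le y_{k_0}$, and let such an $n$ be large. We claim that
\begin{equation}\label{claim}
\Lambda\ge nA_{k_0}/2\quad\text{on the event }\|X^n-\phi\|\le\delta .
\end{equation}

On this event the chain makes one horizontal jump from each lattice value of $s$ in
$[-2s_{k_0},2s_{k_0}]$, and all these jumps are made at heights $|y|\le y_{k_0}$. The height never
decreases. So either all these jumps with $s\ge0$ have $y>0$, or all those with $s<0$ have $y<0$.
Take a side on which this happens, and number its departure points $(\sigma_i,\eta_i)$, $i\ge1$, in
order of increasing $|\sigma_i|$. Then $|\sigma_i|\le i/n$, and $|\eta_i|$ is nondecreasing.

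Define $k(i)\ge k_0$ by $y_{k(i)+1}<|\eta_i|\le y_{k(i)}$. This sequence is nonincreasing. Let $i^*$
be the first $i$ with $|\sigma_i|>s_{k(i)}$; it exists because $s_{k(i)}\le s_{k_0}$. Put
$k=k(i^*)$. For $i<i^*$ the point $(\sigma_i,\eta_i)$ lies in $\Delta'_{k(i)}$ and $k(i)\ge k$. So
$L\ge M_k$ there by \eqref{Lbig}. The number of these points is $i^*-1\ge ns_k-1$. Since
$y_k\ge1/(4n)$, we have $ns_k\ge4^{-k-1}/y_k\ge2$. Hence $\Lambda\ge ns_kM_k/2\ge nA_k/2$ by
\eqref{sk}, which proves \eqref{claim}.

By \eqref{ZL} and \eqref{claim}, $P(\|X^n-\phi\|\le\delta)\le\exp(nT-nA_{k_0}/2)$ for infinitely many
$n$. Since $A_{k_0}\to\infty$, the first assertion of the theorem follows.

\medskip
\noindent{\bf 3.} \emph{Absence of any rate function.} Let $x=(-1/3,-1/2)$ and $n\equiv2\pmod6$.
Consider the event that the chain makes exactly $n/2$ vertical jumps, all in $[0,T/2]$, and exactly
$\lfloor4n/3\rfloor$ horizontal jumps, all in $(T/2,T]$. Its $P^\circ$-probability is at least
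$e^{-Cn}$. Given this event, the jump times are uniform on their intervals. So for every $\delta>0$ the
conditional probability of $\|X^n-\phi\|\le\delta$ tends to one.

On this event the horizontal jumps are made from points of the axis with spacing $1/n$ and with
$|s|\ge1/(3n)$. As $L(s,0)$ is monotone in $|s|$ and integrable, $\Lambda\le Cn$. By \eqref{ZL},
\[
\lim_{\delta\to0}\varlimsup_nn^{-1}\log P(\|X^n-\phi\|\le\delta)>-\infty .
\]
By part 2, the same expression with $\varliminf_n$ equals $-\infty$. Skorokhod and uniform
neighborhoods of the continuous path $\phi$ are equivalent. So under a large deviation principle with a
rate function $I$, both expressions would equal $-I(\phi)$. Hence no such principle holds. \qed

\end{document}
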